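# Split Conformal Prediction for Spatial Data Without Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split conformal prediction (CP) is often calibrated on a fixed network of stations, where the data are neither exchangeable nor known to be weakly dependent. We prove that in two or more dimensions no assumption on the strength of dependence is needed. For every stationary isotropic random field, split CP has finite-sample empirical and marginal coverage guarantees, with a penalty computed from the station coordinates alone. For every network, suitably weighted split CP attains, up to a logarithmic factor, the smallest worst-case error in realized coverage of any calibration rule. In the plane this error is at most $n^{-1/4+\varepsilon}$ for every evenly spread network of $n$ stations. The exponent is sharp for square grids and improves to $1/2$ for typical scattered networks. Without rotational symmetry, the worst-case error of every rule on every network is bounded away from zero.

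## 1 Introduction

Conformal prediction (CP) turns the output of any predictive model into a set with a coverage guarantee (Vovk et al., 2005). Its most common form is split CP (Papadopoulos et al., 2002; Lei et al., 2018). In a spatial problem it has four steps: (a) fix a nonconformity score $s(X,y)$, such as the absolute residual of a pretrained model; (b) evaluate it on the covariate/response pairs recorded at stations $x_1,\dots,x_n$; (c) take the empirical $(1-\alpha)$-quantile $\widehat q$ of these scores; and (d) at a new site with covariate $X$, report
$$\widehat C(X)=\{y: s(X,y)\le \widehat q\}.$$
One would like marginal coverage at a site $x_0$ of interest,
$$\mathbb P[Y_{x_0}\in \widehat C(X_{x_0})]\ge 1-\alpha-\eta, \tag{1}$$
and empirical coverage over the region being mapped,
$$\mathbb P[\text{the fraction of the region covered is at least } 1-\alpha-\eta]\ge 1-\delta. \tag{2}$$

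Exchangeability gives guarantees of this kind when calibration and test sites are drawn independently at random. Real networks, however, are fixed. Oliveira et al. (2024) showed that such guarantees survive under concentration and decoupling conditions, which they verified for $\beta$-mixing sequences. Their leading experiment has thousands of strongly correlated spatial sites, but their explicit bounds concern sequences. Those bounds also contain mixing coefficients, which the user does not know. The question is harder for a field seen once on a bounded region, because its correlations may not decay over that region at all.

The message of this paper is that rotational symmetry can replace mixing altogether. If the law of the field is invariant under rigid motions of $\mathbb R^d$, $d\ge2$, then guarantees (1) and (2) hold with a penalty determined by the positions of the stations. The field may be non-Gaussian, discontinuous, non-ergodic, or have correlations of any range. Since the penalty is known, it can be subtracted from $\alpha$ in advance.

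For example, place stations on a square grid of spacing $h$ in the unit square, and let the score be a wave of wavelength $h$ with random phase. If the wave travels along an axis, all stations record the same value and calibration fails, however fine the grid. If its direction is uniformly random, this alignment has probability only of order $h$. We show that no isotropic field can do essentially more harm than this wave, on this network or on any other with gaps of size $h$.

Our contributions are the following:

- We prove finite-sample versions of (1) and (2) for all isotropic fields, in terms of an explicit coefficient $\lambda$ of the network.
- We determine the minimax error of realized coverage for **every** network, up to a logarithmic factor, and show that weighted split CP attains it. Ordinary split CP is consistent uniformly over isotropic fields if and only if the stations equidistribute.
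- We find the sharp exponent for networks with gaps of size $h$ in dimensions two and three, using estimates developed for Falconer's distance problem.
- We show that stationarity alone is not enough. In particular, the results have no analogue in dimension one.
- We extend the guarantees to the sphere, to non-stationary fields, and to scores trained on the same data.

All proofs are in the appendices.

## 2 Related Works

For time series, Barber and Pananjady (2025) sharpen the bounds of Oliveira et al. (2024), and Zhai et al. (2026) replace mixing by a functional dependence measure. Barber et al. (2023) bound the loss of coverage by total variation distances from exchangeability. In each case the penalty depends on the unknown law. Dobriban and Yu (2023) obtain exact coverage from group invariance, by calibrating over an orbit of the test point. An irregular network is not such an orbit.

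The closest work on spatial data is Mao et al. (2024). They obtain exact coverage for randomly drawn sites, including coverage at a given location for isotropic fields sampled uniformly on a sphere. For fixed sites they prove an infill limit, assuming that the field is built from a continuous component and locally independent noise. Jiang and Xie (2024) also take the sites to be random. Sen and Saha (2026) allow any design, and obtain exact coverage under a correct working covariance and an elliptical law. We know of no earlier finite-sample guarantee for fixed irregular networks that is uniform over all isotropic fields, and of no matching lower bound.

Several of our tools are classical. The Fourier formula for the variance of a randomly placed design goes back to Kendall (1948) and Matérn (1960). That averaging over rotations suppresses high frequencies is central to Bourgain (1986). The sharp decay estimates we use are due to Wolff (1999) and Du and Zhang (2019), and their relation to well-distributed point sets is studied by Iosevich and Rudnev (2007). Our lower bound adapts the method of least favorable spectra (Kassam and Poor, 1985). Chen et al. (2020) study mean estimation for worst-case data under a known random design. The random window in Theorem 2 follows an idea of Besag and Clifford (1989) and Hore and Barber (2025).

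## 3 Theoretical Results

We first fix the model. Let $d\ge2$. A *field* is a jointly measurable family $(P_x)_{x\in\mathbb R^d}$ of random probability measures on a standard Borel space $\mathcal X\times\mathcal Y$. Given the field, the observations $Z_x=(X_x,Y_x)$ at distinct sites are independent with laws $P_x$. Point masses $P_x=\delta_{Z(x)}$ give an arbitrary measurable random field, so this formulation only adds the possibility of measurement noise.

The field is *stationary* if its finite-dimensional laws are invariant under translations. It is *isotropic* if they are invariant under translations and rotations. Until Section 3.5 the score $s$ is fixed. We write $S_x=s(Z_x)$ and $G_x(t)=P_x[s\le t]$.

The region of interest is described by a probability measure $\mu$ with density at most $M$. Isotropy is preserved by rescaling, so we assume that $\mu$ and the distinct sites $x_1,\dots,x_n$ lie in the closed unit ball $B$. Given weights $w\in\mathbb R^n$, set
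$$\widehat F(t)=\sum_{i=1}^n w_i\mathbf 1\{S_{x_i}\le t\},\qquad F(t)=\int G_x(t)\,d\mu(x),\qquad \widehat q=\inf\{t:\widehat F(t)\ge1-\alpha\},$$
with $\inf\emptyset=\infty$ and $F(\infty)=1$. Equal weights $w_i=1/n$ give ordinary split CP. The random variable $F(\widehat q)$ is the *realized coverage*: the fraction of the region that is covered in the realization at hand.

For a finite signed measure $\nu$, let $\widehat\nu(\xi)=\int e^{i\xi\cdot x}d\nu(x)$ and
$$\sigma_\nu(\kappa)=\int_{\mathbb S^{d-1}}|\widehat\nu(\kappa\omega)|^2d\omega=\iint J(\kappa|x-y|)\,d\nu(x)\,d\nu(y).$$
Here $d\omega$ is the uniform probability measure and $J(r)=\int e^{ir\omega_1}d\omega$. In the plane, $J$ is the Bessel function $J_0$. The *design coefficient* and its optimal value are
$$\lambda(w)=\sup_{\kappa\ge0}\sigma_{\nu_w}(\kappa),\qquad \nu_w=\sum_i w_i\delta_{x_i}-\mu,\qquad \lambda_*=\inf_{w\in\mathbb R^n}\lambda(w). \tag{3}$$
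Neither depends on the field, and $\lambda$ is convex in $w$. One can read $1/\lambda$ as an effective sample size.

Let $\rho$ be the smaller of $1$ and the minimal distance between sites. Constants $c,C>0$ depend only on $d$, $M$, $\alpha$ and any indicated subscripts.

### 3.1 Empirical and Marginal Guarantees

For probability weights, meaning $w_i\ge0$ and $\sum_iw_i=1$, define
$$\eta(w)=(2K+7)\sqrt{\lambda(w)},\qquad K=\Big\lceil\log_2\frac{M_d}{\sqrt{\lambda(w)}}\Big\rceil,\qquad M_d=M\operatorname{vol}B(0,d+1). \tag{4}$$
Thus $\eta^2\le C\lambda\log^2(8/\lambda)$. For all other weights, let $\eta(w)=C\sqrt{\lambda(w)}\log(2n/\rho)$, with $C$ large enough.

**Theorem 1 (Empirical coverage).** *For every isotropic field, score, network and choice of weights,*
$$\mathbb E\Big[\sup_t|\widehat F(t)-F(t)|^2\Big]\le\eta(w)^2. \tag{5}$$
*Hence, for all $\delta\in(0,1)$,*
$$\mathbb P\big[F(\widehat q)\ge1-\alpha-\eta(w)/\sqrt\delta\big]\ge1-\delta.$$
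*If $F$ is almost surely continuous, then also $\mathbb E[(F(\widehat q)-(1-\alpha))^2]\le\eta(w)^2$.*

Applying (5) also to a finite set of test sites gives the same guarantee for the fraction of those sites covered, with the two penalties added.

To obtain coverage at one prescribed site $x_0$ outside the network, we calibrate in a randomly centered window. Fix $r>0$ such that $B(x_0,r)$ contains a station. Draw $z$ uniformly from $B(x_0,r)$, independently of the data, and let $\mu_z$ be uniform on $B(z,r)$. Calibrate with probability weights $w^z$ on the stations in $B(z,2r)$, chosen without looking at the data. Let $\eta_z$ be the value of (4) for $(w^z,\mu_z)$ after $B(z,2r)$ is rescaled to $B$, and set
$$\eta_0=2\,(\mathbb E\,\eta_z^2)^{1/3}.$$

**Theorem 2 (Marginal coverage at a given site).** *For every isotropic field and every score,*
$$\mathbb P[Y_{x_0}\in\widehat C(X_{x_0})]\ge1-\alpha-\eta_0.$$
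*If $F_z=\int G_x\,d\mu_z(x)$ is almost surely continuous, this probability is also at most $1-\alpha+\eta_0$.*

The number $\eta_0$ depends on neither the field nor $\alpha$. When $\eta_0<\alpha$, running the method at level $\alpha-\eta_0$ therefore gives coverage at least $1-\alpha$ for every isotropic field.

### 3.2 Optimality

A *calibration rule* $\widetilde q$ is any measurable, possibly randomized, choice of threshold based on the calibration scores. It may depend on the sites and on $\mu$. Its risk is
$$R(\widetilde q)=\sup\,\mathbb E\big[(F(\widetilde q)-(1-\alpha))^2\big],$$
where the supremum is over all isotropic fields of scores for which $F$ is almost surely continuous.

**Theorem 3 (Minimax risk of every network).** *Let $a=\min\{\alpha,1-\alpha\}$. For every network,*
$$\frac{a^2}{64\pi}\,\lambda_*\;\le\;\inf_{\widetilde q}R(\widetilde q)\;\le\;C\lambda_*\log^2(2n/\rho).$$
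*The upper bound is achieved by split CP with weights minimizing $\lambda$. For ordinary split CP, with $\lambda$ evaluated at equal weights,*
$$c\lambda\le R(\widehat q)\le C\lambda\log^2(8/\lambda).$$

So estimating the covariance, kriging or resampling cannot improve on weighted split CP in the worst case by more than a logarithmic factor.

**Corollary 4 (When split CP works).** *Along a sequence of networks, the risk of ordinary split CP tends to zero if and only if $\frac1n\sum_i\delta_{x_i}$ converges weakly to $\mu$.*

### 3.3 Application to Concrete Networks

Call probability weights *$h$-close* to $\mu$ if $\mu$ and $\sum_iw_i\delta_{x_i}$ can be coupled so that the two points are always within distance $h$. Suppose every point of the region is within $h$ of a station. Then the Voronoi weights, which give each station the $\mu$-mass of the points nearest to it, are $h$-close. Put $\theta=\min\{d-1,2\}$.

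**Theorem 5 (Rates).**

*(a) If $w$ is $h$-close to $\mu$, then $\lambda(w)\le C_\varepsilon h^{\theta-\varepsilon}$ for every $\varepsilon\in(0,1)$.*

*(b) If all stations lie on $h\mathbb Z^d$ and $h\le h_0(\mu)$, then $\lambda_*\ge c\,h^{d-1}$.*

*(c) If the stations are drawn independently from $\mu$, then equal weights satisfy $\mathbb E\lambda\le C\log(2n)/n$.*

In dimensions two and three, the minimax risk of the worst network with gaps of size $h$ is therefore $h^{d-1+o(1)}$. In the plane, with $h\asymp n^{-1/2}$, the root mean squared coverage error is at most $n^{-1/4+o(1)}$, and no rule does better on a grid.

Part (c) goes beyond exchangeability. Once a typical scattered network has been drawn, its error is $n^{-1/2+o(1)}$ for all isotropic laws at once, including laws chosen after seeing the network.

Finally, if every point of $B(x_0,2r)$ is within $h\le r$ of a station, Voronoi weights in Theorem 2 give $\eta_0\le C_\varepsilon(h/r)^{\theta/3-\varepsilon}$.

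### 3.4 Stationarity Alone Is Not Enough

**Theorem 6 (Necessity of rotations).** *Let $d\ge1$ and $a=\min\{\alpha,1-\alpha\}$.*

*(a) For every network and every rule $\widetilde q$, there is a stationary field with continuous $F$ such that $\mathbb E[(F(\widetilde q)-(1-\alpha))^2]\ge a^2/1000$.*

*(b) Suppose the first coordinates of $x_1-x_0,\dots,x_n-x_0$ are linearly independent over $\mathbb Q$, and $\mathbb P[S_{x_0}\le\widetilde q]\ge1-\alpha$ for every stationary field. If $\mathbb Q_t$ denotes the law under which the scores are iid uniform on $[t,t+1]$, then*
$$\limsup_{t\to\infty}\mathbb Q_t[\widetilde q=\infty]\ge1-\alpha.$$

The condition in (b) holds for almost every configuration of sites. For such configurations, a rule that is valid under stationarity alone is, on some iid data, no better than reporting the whole space with probability $1-\alpha$.

### 3.5 Extensions to the Sphere, Non-Stationary Fields and Trained Scores

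Global data live on a sphere, where neither the logarithm nor the random window is needed. Consider a rotation-invariant field on $\mathbb S^d$, $d\ge2$, with $\mu$ uniform and with probability weights. Let $L_\ell$ be the zonal polynomials normalized by $L_\ell(1)=1$, which are the Legendre polynomials when $d=2$. Set
$$\lambda=\sup_{\ell\ge1}\sum_{i,j}w_iw_jL_\ell(x_i\cdot x_j).$$

**Theorem 7 (The sphere).** *For every score, every $\delta\in(0,1)$ and every site $x_0$ outside the network,*
$$\mathbb P\Big[F(\widehat q)\ge1-\alpha-\sqrt{\tfrac{\lambda}{4\delta}}\Big]\ge1-\delta,\qquad \mathbb P[Y_{x_0}\in\widehat C(X_{x_0})]\ge1-\alpha-\tfrac32\Big(\tfrac\lambda2\Big)^{1/3}.$$

We return to $\mathbb R^d$. The *reference motion* is $g(x)=v+Qx$, where $v$ is uniform on $B(0,d)$ and $Q$ is an independent uniform rotation.

**Theorem 8 (Non-stationary fields).**

*(a) Let $P_x=P'_{\Phi(x)}$, where $P'$ is isotropic and $\Phi:\mathbb R^d\to\mathbb R^d$ is an unknown bi-Lipschitz map with constant $\Lambda$. If $w$ is $h$-close to $\mu$, then (5) holds with right side $C_{\varepsilon,\Lambda}h^{\theta-\varepsilon}$.*

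*(b) Let the field be arbitrary. Move the network and $\mu$ by one random rigid motion, independent of the field, whose law has density at most $A$ with respect to the reference motion. Then (5) holds with right side $A\,\eta(w)^2$.*

Part (b) makes no distributional assumption on the data. In the plane it uses three random numbers, where exchangeability would require $n$ random locations.

Lastly, we let the score be learned. Suppose $\mu$ is uniform on a union of disjoint cubes of side $r$, called pixels, and that every point of a pixel is within $h\le r$ of a station in the same pixel. Use Voronoi weights within pixels. Each pixel has its own score, chosen in any way from the data, **including the calibration data**. Define $\widehat F$ and $F$ with these scores.

**Theorem 9 (Trained scores).** *Let the field be isotropic.*

*(a) If $\mathcal Y=\mathbb R$ and each score is a function of $y$ whose sublevel sets are intervals, then (5) holds with right side $C_\varepsilon(h/r)^{\theta-\varepsilon}$.*

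*(b) Suppose all sublevel sets belong to a countable class that, under every probability measure, is covered by $N(\delta)$ brackets of measure at most $\delta$. Then, for every $\delta>0$, (5) holds with right side $C_\varepsilon\{\delta^2+N(\delta)(h/r)^{\theta-\varepsilon}\}$.*

Part (a) covers residuals from any raster map, whether produced by kriging or by a black-box learner, provided its pixels are coarser than the network. Part (b) covers linear models in $k$ covariates with rational coefficients. Their sublevel sets are intersections of two halfspaces, so $N(\delta)\le(4/\delta)^{O(k)}$ by Dutta et al. (2021). In both cases, and in Theorem 8, the coverage statements of Theorem 1 follow with the new bound in place of $\eta^2$.

## 4 Examples

The following illustrations are analytic; we report no simulations.

*Example 1 (Fields with strong dependence).* Theorem 1 gives the same penalty for Matérn fields of any range, long-memory Gaussian fields, and all their pointwise transformations. It also covers the Gaussian wave with covariance $J_0(\kappa|x-y|)$, which is determined everywhere by its values on any open set. It even covers a fixed periodic pattern placed with uniformly random position and orientation.

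*Example 2 (A global network).* Suppose a network on the sphere has $\lambda=10^{-4}$, and take $\alpha=0.1$. By Theorem 7, for every isotropic field, at least $87.7\%$ of the globe is covered with probability $95\%$. Every individual site is covered with probability at least $84.4\%$.

*Example 3 (Spatiotemporal data).* Suppose each time slice of a process is isotropic in space. By (5) and Minkowski's inequality, the score distribution pooled over stations and times is within $\eta(w)$, in root mean square, of the one pooled over the whole region and the same times. This holds under any temporal dependence. Forecasting a future slice still requires an assumption about time.

## 5 Conclusion

For isotropic spatial data, the reliability of split CP is governed by the geometry of the network. One coefficient of the station coordinates bounds the coverage error for all fields, and its optimal value determines the minimax error up to a logarithm.

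Some limits should be stated. The lower bounds concern realized coverage, and we do not know whether the cube root in Theorems 2 and 7 is optimal. The exponents in Theorem 5 match only for $d\le3$. The constant in (4) is large, so the Euclidean bounds are numerically informative only for large networks. Scores that interpolate neighboring stations at the resolution of the network itself are not covered.

## Appendix A. Proofs of Section 3.1

We use the standard estimate $|J(r)|\le C\min\{1,r^{-(d-1)/2}\}$. It implies $\sigma_{\nu_w}(\kappa)\to\|w\|_2^2$ as $\kappa\to\infty$, by dominated convergence. Also $\sigma_{\nu_w}(0)=(1-\sum_iw_i)^2$. Since $\|w\|_2^2\ge(\sum_iw_i)^2/n$, we get
$$\lambda(w)\ge\|w\|_2^2\qquad\text{and}\qquad\lambda(w)\ge\frac1{4n}. \tag{6}$$

Let $g$ be the reference motion and $B'=B(0,d+1)$. Then $g(B)\subset B'$, and $\operatorname{vol}B'/\operatorname{vol}B(0,d)\le e$.

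**Lemma 10 (Averaging over motions).** *For a finite signed measure $\nu$ on $B$ and a bounded measurable $f$ vanishing outside $B'$,*
$$\mathbb E_g\Big(\int f\circ g\,d\nu\Big)^2\le\frac{(2\pi)^{-d}}{\operatorname{vol}B(0,d)}\int|\widehat f(\xi)|^2\sigma_\nu(|\xi|)\,d\xi\le \frac{e\,\|f\|_2^2}{\operatorname{vol}B'}\,\sup_\kappa\sigma_\nu(\kappa).$$

*Proof.* For fixed $Q$, the function $v\mapsto\int f(v+Qx)\,d\nu(x)$ has a Fourier transform of modulus $|\widehat f(\xi)|\,|\widehat\nu(Q^\top\xi)|$. Extend the integral over $v$ to $\mathbb R^d$ and apply Plancherel's identity. Then average over $Q$, noting that $Q^\top\xi$ is uniform on the sphere of radius $|\xi|$. ∎

**Proposition 11 (Deterministic fields).** *Let $(G_x)$ be a deterministic measurable family of distribution functions. Given $g$, draw independent scores $S_i\sim G_{gx_i}$. Then*
$$\mathbb E\sup_t\Big|\sum_iw_i\mathbf 1\{S_i\le t\}-\int G_{gx}(t)\,d\mu(x)\Big|^2\le\eta(w)^2.$$

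*Proof.* Write $\lambda=\lambda(w)$ and $\nu=\nu_w$. The supremum is at most $D_1+D_2$, where
$$D_1=\sup_t\Big|\sum_iw_i\big(\mathbf 1\{S_i\le t\}-G_{gx_i}(t)\big)\Big|,\qquad D_2=\sup_t\Big|\int G_{gx}(t)\,d\nu(x)\Big|.$$
Symmetrize $D_1$, order the terms by their scores, and apply Doob's inequality to the resulting Rademacher sums. This gives
$$\|D_1\|_2\le4\|w\|_2\le4\sqrt\lambda. \tag{7}$$

To bound $D_2$, we may assume that each $G_x$ is continuous and strictly increasing. Otherwise, convolve with a Gaussian law, let its variance tend to zero, and use right-continuity and Fatou's lemma.

We use Rademacher–Menshov chaining. Let $H$ be the average of $G_x$ over $B'$. For $k\ge1$, cut $\mathbb R$ into consecutive intervals $I_{k,1},\dots,I_{k,2^k}$ of equal $H$-mass. Let $f_{k,j}(x)$ be the $G_x$-mass of $I_{k,j}$ for $x\in B'$, and zero elsewhere. Then
$$\sum_jf_{k,j}^2\le\mathbf 1_{B'},\qquad\int f_{k,j}=2^{-k}\operatorname{vol}B'.$$
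By Lemma 10, the variables $T_k=\big(\sum_j(\int f_{k,j}\circ g\,d\nu)^2\big)^{1/2}$ satisfy $\mathbb ET_k^2\le e\lambda$.

Fix a depth $K\ge1$. Every half-line $(-\infty,t]$ is a disjoint union of at most one interval from each level $k\le K$ and a subinterval of some $I_{K,j}$. Set
$$A_j=\sum_i|w_i|f_{K,j}(gx_i),\qquad b_j=\int f_{K,j}\circ g\,d\mu\le M_d2^{-K}.$$

*Probability weights.* The last subinterval contributes a number in $[-b_j,A_j]$, and $A_j\le T_K+b_j$. With $K$ as in (4),
$$D_2\le T_1+\dots+T_K+T_K+\sqrt\lambda.$$
Together with (7), this gives $\|D_1+D_2\|_2\le(\sqrt e\,(K+1)+5)\sqrt\lambda\le\eta(w)$.

*General weights.* The last subinterval contributes at most $A_j+b_j$ in absolute value. Let $\nu'=\sum_i|w_i|\delta_{x_i}$ and $\kappa_0=n^2/\rho$. By (6), $\sigma_{\nu'}\le\|w\|_1^2\le n\lambda$ everywhere. For $\kappa\ge\kappa_0$,
$$\sigma_{\nu'}(\kappa)\le\|w\|_2^2+C\|w\|_1^2(\kappa\rho)^{-1/2}\le C\lambda.$$
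Split the integral in Lemma 10 at $|\xi|=\kappa_0$, and use $|\widehat f_{K,j}|\le C2^{-K}$ on the inner part. We obtain
$$\mathbb E\sum_jA_j^2\le C\lambda+Cn\lambda\,\kappa_0^d\,2^{-K}.$$
Choose $K=\lceil\log_2(2n\kappa_0^d)\rceil\le C\log(2n/\rho)$. Then the right side is at most $C\lambda$, and $b_j\le M_d/n\le C\sqrt\lambda$ by (6). Hence $\|D_1+D_2\|_2\le CK\sqrt\lambda$. ∎

**Proof of Theorem 1.** Let $D=\sup_t|\widehat F(t)-F(t)|$. Each $F(t)$ is an almost sure limit of averages of $G_x(t)$ over iid sites drawn from $\mu$. So the law of $D$ is determined by the finite-dimensional laws of the field, and it is unchanged when $G_x$ is replaced by $G_{gx}$. Average over $g$, condition on the field, and apply Proposition 11. This proves (5).

If $\widehat q<\infty$, right-continuity gives $\widehat F(\widehat q)\ge1-\alpha$. Also $\widehat F(t)<1-\alpha$ for all $t<\widehat q$. Therefore, including the case $\widehat q=\infty$,
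$$F(\widehat q)\ge1-\alpha-D,\qquad F(\widehat q-)\le1-\alpha+D. \tag{8}$$
The remaining claims follow from (5), (8) and Markov's inequality. ∎

**Proof of Theorem 2.** Let $F_0$ be the average of $G_x$ over $B(0,r)$. For fixed $z$, stationarity shows that $(G_{x_0},F_z)$ has the law of $(G_{x_0-z},F_0)$. The point $x_0-z$ is uniform on $B(0,r)$. Hence $(S_{x_0},F_z)$ has the law of $(S,F_0)$, where $S$ has distribution function $F_0$ given the field. In particular,
$$\mathbb P[F_z(S_{x_0}-)\ge u]\le1-u\qquad(u\le1).$$
Let $D=\sup_t|\widehat F(t)-F_z(t)|$ and $\tau>0$. If $S_{x_0}>\widehat q$ and $D\le\tau$, then (8) gives $F_z(S_{x_0}-)\ge1-\alpha-\tau$. By (5), applied given $z$,
$$\mathbb P[S_{x_0}>\widehat q]\le\alpha+\tau+\mathbb E\eta_z^2/\tau^2.$$
Take $\tau=(\mathbb E\eta_z^2)^{1/3}$. In the continuous case $F_z(S_{x_0})$ is uniform, and the second inequality in (8) gives the upper bound in the same way. ∎

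## Appendix B. Proofs of Section 3.2

The lower bounds use one family of fields. Let $\gamma$ be a continuous, centered, stationary Gaussian field of unit variance. Put $p(x)=\psi(\gamma(x))$, where $\psi(t)=\mathbb P[|N(0,1)|\le |t|]\operatorname{sign}(t)$. Define
$$G_x(t)=t+p(x)b(t),\qquad b(t)=\tfrac12\min\{t,\,1-t,\,a/2\},\qquad t\in[0,1]. \tag{9}$$
Each $G_x$ has a density on $[0,1]$ with values in $[1/2,3/2]$. The field is isotropic whenever $\gamma$ is.

We have $\mathbb E\psi'(\gamma(x))=\pi^{-1/2}$. So Gaussian integration by parts gives, for any centered $W$ jointly Gaussian with $\gamma$ and any finite signed measure $\nu$,
$$\mathbb E\Big[W\int p\,d\nu\Big]=\pi^{-1/2}\operatorname{Cov}\Big(W,\int\gamma\,d\nu\Big). \tag{10}$$

**Lemma 12.** *For the field (9), every rule satisfies*
$$\mathbb E\big[(F(\widetilde q)-(1-\alpha))^2\big]\ge\frac{a^2V}{64\pi},\qquad V=\min_w\operatorname{Var}\Big(\int\gamma\,d\nu_w\Big).$$

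*Proof.* Let $m=\int p\,d\mu$, so that $F(t)=t+mb(t)$. Since $b=a/4$ on $[a/2,1-a/2]$, the $(1-\alpha)$-quantile of $F$ is
$$q_*=1-\alpha-ma/4\in[3a/4,\,1-3a/4].$$
We may assume $\widetilde q\in[0,1]$. With $\widetilde m=4(1-\alpha-\widetilde q)/a$,
$$|F(\widetilde q)-(1-\alpha)|\ge\tfrac12|\widetilde q-q_*|=\tfrac a8|\widetilde m-m|.$$
Let $W=\int\gamma\,d\mu-\mathbb E[\int\gamma\,d\mu\mid\gamma(x_1),\dots,\gamma(x_n)]$. It has variance $V$ and is independent of the calibration scores, hence of $\widetilde m$. By (10), $\mathbb E[(m-\widetilde m)W]=\pi^{-1/2}V$. Cauchy–Schwarz gives $\mathbb E(m-\widetilde m)^2\ge V/\pi$. ∎

**Proof of Theorem 3.** The upper bounds follow from Theorem 1. A minimizer of $\lambda$ exists because $\lambda$ is lower semicontinuous and at least $\|w\|_2^2$.

Fix $\ell<\lambda_*$. The closed sets $\{w:\sigma_{\nu_w}(\kappa)\le\ell\}$, $\kappa\ge0$, have empty intersection. For large $\kappa$ they are compact, because the matrix $(J(\kappa|x_i-x_j|))_{i,j}$ tends to the identity. So finitely many of them, with frequencies $\kappa_1,\dots,\kappa_k$, already have empty intersection.

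It follows that the convex set
$$\{y\in\mathbb R^k:\text{ for some }w,\ y_j\ge\sigma_{\nu_w}(\kappa_j)\text{ for all }j\}$$
is disjoint from $(-\infty,\ell]^k$. A separating hyperplane yields a probability vector $(\pi_j)$ with $\sum_j\pi_j\sigma_{\nu_w}(\kappa_j)\ge\ell$ for every $w$. Take $\gamma$ with covariance $\sum_j\pi_jJ(\kappa_j|x-y|)$. This field is smooth and isotropic, and $V\ge\ell$. Apply Lemma 12 and let $\ell\uparrow\lambda_*$.

It remains to prove the lower bound for equal weights. Write $\nu=\nu_w$, and let $\gamma$ have covariance $J(\kappa|x-y|)$. By (10) with $W=\int\gamma\,d\nu$, and Cauchy–Schwarz,
$$\Big\|\int p\,d\nu\Big\|_2^2\ge\sigma_\nu(\kappa)/\pi.$$
Since $\nu$ has total mass zero, $\widehat F(t)-F(t)$ equals $b(t)\int p\,d\nu$ plus a noise term. By the argument for (7), the supremum $D_1$ of this noise term has $\|D_1\|_2\le4/\sqrt n$. There are almost surely no ties, so $|\widehat F(\widehat q)-(1-\alpha)|\le1/n$.

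If $\widehat q\in[a/2,1-a/2]$, then $b(\widehat q)=a/4$. Otherwise $|\widehat q-q_*|\ge a/4$, so the coverage error is at least $a/8$. Since $|\int p\,d\nu|\le2$, in both cases
$$|F(\widehat q)-(1-\alpha)|\ge\frac a{16}\Big|\int p\,d\nu\Big|-D_1-\frac1n.$$
Taking $L^2$ norms and the supremum over $\kappa$ gives $\sqrt{R(\widehat q)}\ge c\sqrt\lambda-5/\sqrt n$. The first part of the theorem and (6) give $1/\sqrt n\le C\sqrt{R(\widehat q)}$. Combining the two proves the claim. ∎

**Proof of Corollary 4.** By Theorem 3, the risk tends to zero exactly when $\lambda\to0$. Let $\mu_n$ be the empirical measure of the stations.

If $\lambda\to0$, then $\widehat\mu_n-\widehat\mu\to0$ in $L^2$ on every ball. So every weak limit point of $\mu_n$ equals $\mu$.

Conversely, suppose $\mu_n\to\mu$ weakly. Then $\widehat\mu_n\to\widehat\mu$ uniformly on $\{|\xi|\le T\}$, for each $T$. For $\kappa\ge T$,
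$$\sigma_{\mu_n-\mu}(\kappa)\le C\iint\min\{1,(T|x-y|)^{-1/2}\}\,d(\mu_n\otimes\mu_n+\mu\otimes\mu).$$
The integrand is bounded and continuous. Let $n\to\infty$ and then $T\to\infty$. The bound tends to zero because $\mu$ has no atoms. ∎

## Appendix C. Proofs of Section 3.3

We rely on the following result, due to Wolff (1999) for $d=2$ and to Du and Zhang (2019, Theorem 2.8) in general.

**Theorem 13 (Decay of spherical averages).** *Let $d\ge2$, $p\in(d/2,d)$ and $\varepsilon>0$. Let $m$ be a probability measure on the unit ball with $m(B(x,r))\le Ar^p$ for all $x$ and $r$. Then, for $\kappa>1$,*
$$\sigma_m(\kappa)\le C_{p,\varepsilon,A}\,\kappa^{-(d-1)p/d+\varepsilon}.$$

Du and Zhang write the constant as depending on $m$. It depends on $m$ only through $A$, as follows from their proof or from the uniform boundedness principle.

We also need the trace inequality. For $f\in L^2$ supported in $B(0,2)$ and $\kappa\ge1$,
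$$\sigma_f(\kappa)\le C\kappa^{-(d-1)}\|f\|_2^2. \tag{11}$$
To see this, take a Schwartz function $\chi$ equal to one on $B(0,2)$. Then $f=f\chi$, so $|\widehat f|^2\le C|\widehat f|^2*|\widehat\chi|$ by Cauchy–Schwarz. Moreover, $\int|\widehat\chi(\kappa\omega-\xi)|\,d\omega\le C\kappa^{-(d-1)}$ uniformly in $\xi$. In particular, $\sigma_\mu(\kappa)\le C\kappa^{-(d-1)}$.

**Proof of Theorem 5(a).** As $\lambda\le4$, we may assume $h<1/2$. Let $\varrho=\sum_iw_i\delta_{x_i}$ and $\nu=\varrho-\mu$. Let $U\sim\mu$ and $U'\sim\varrho$ satisfy $|U-U'|\le h$. Then
$$\varrho(B(x,r))\le C(r+h)^d. \tag{12}$$
Fix a smooth probability density $\varphi$ supported in $B(0,1/2)$, and put $\varphi_\kappa(x)=\kappa^d\varphi(\kappa x)$. Then $|\widehat\varphi_\kappa(\xi)|\ge1/2$ when $|\xi|=\kappa$. We treat four ranges of frequencies.

*Range $\kappa\le1$.* Here $|\widehat\nu(\kappa\omega)|\le\mathbb E|U-U'|\le h$.

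*Range $1\le\kappa\le h^{-1}$.* We have
$$|\nu*\varphi_\kappa(x)|=\big|\mathbb E[\varphi_\kappa(x-U')-\varphi_\kappa(x-U)]\big|\le C\kappa^{d+1}h\,\mu(B(x,2/\kappa))\le C\kappa h.$$
By (11), $\sigma_\nu(\kappa)\le Ch^2\kappa^{3-d}\le Ch^\theta$.

For $\kappa\ge h^{-1}$ we have $\sigma_\mu(\kappa)\le Ch^{d-1}$, so it suffices to bound $\sigma_\varrho$.

*Range $h^{-1}\le\kappa\le h^{-(2-\varepsilon)}$.* Define $p_*\in[d/(2-\varepsilon),d]$ by $\kappa^{p_*}=h^{-d}$. Let $p$ be the largest element not exceeding $p_*$ of the finite set
$$\{d/(2-\varepsilon)+k\varepsilon:k=0,1,\dots\}\cap(d/2,d).$$
Then $p\ge p_*-\varepsilon$ and $h^d\le\kappa^{-p}$. We claim that $m=\varrho*\varphi_\kappa$ satisfies $m(B(x,r))\le Cr^p$. This is trivial for $r\ge1$, and (12) gives the other cases:

- for $h\le r\le1$, the mass is at most $Cr^d\le Cr^p$;
- for $1/\kappa\le r\le h$, it is at most $Ch^d\le C\kappa^{-p}\le Cr^p$;
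- for $r\le1/\kappa$, it is at most $C(\kappa r)^dh^d\le Cr^p$.

The measure $m$ lives in $B(0,2)$, so Theorem 13 applies after rescaling. Only finitely many values of $p$ occur, so
$$\sigma_\varrho(\kappa)\le4\sigma_m(\kappa)\le C_\varepsilon\kappa^{-(d-1)p_*/d+2\varepsilon}\le C_\varepsilon h^{d-1-4\varepsilon}.$$

*Range $\kappa\ge h^{-(2-\varepsilon)}$.* Pairs of points at distance at most $h$ have $\varrho\otimes\varrho$-mass at most $Ch^d$. For the other pairs, use the decay of $J$ and apply (12) on dyadic annuli. This gives
$$\sigma_\varrho(\kappa)\le C\big(h^d+\kappa^{-(d-1)/2}\big)\le Ch^{(d-1)(1-\varepsilon/2)}.$$
Since $\varepsilon$ is arbitrary, (a) follows. ∎

**Proof of Theorem 5(b).** Let $\zeta=(2\pi/h)e_1$ and $E=B(0,1/2)$. For any weights, the Fourier transform of $\sum_iw_i\delta_{x_i}$ has period $\zeta$. Hence
$$\widehat\nu_w(\xi+\zeta)-\widehat\nu_w(\xi)=\widehat\mu(\xi)-\widehat\mu(\xi+\zeta).$$
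For $\xi\in E$ we have $|\widehat\mu(\xi)|\ge\cos(1/2)>3/4$. By the Riemann–Lebesgue lemma, $|\widehat\mu(\xi+\zeta)|\le1/4$ once $h\le h_0(\mu)$. The set $E+\zeta$ lies in a spherical shell of radius $2\pi/h$ and width one. Integrating in polar coordinates,
$$\tfrac14\operatorname{vol}E\le2\int_E|\widehat\nu_w|^2+2\int_{E+\zeta}|\widehat\nu_w|^2\le Ch^{-(d-1)}\lambda(w).\qquad∎$$

**Proof of Theorem 5(c).** Write $\nu=\nu_w$. For fixed $\kappa$, $\sqrt{\sigma_\nu(\kappa)}$ is the norm in $L^2(\mathbb S^{d-1})$ of an average of $n$ centered iid vectors. Its mean is at most $n^{-1/2}$, and moving one station changes it by at most $2/n$. By McDiarmid's inequality, it exceeds $n^{-1/2}+t$ with probability at most $e^{-nt^2/2}$.

It is also $2$-Lipschitz in $\kappa$. A union bound over a net of mesh $n^{-1/2}$ therefore gives $\mathbb E\sup_{\kappa\le n^2}\sigma_\nu(\kappa)\le C\log(2n)/n$. For all $\kappa\ge n^2$,
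$$\sigma_\nu(\kappa)\le\frac Cn+\frac C{n^2}\sum_{i\ne j}\big(n^2|x_i-x_j|\big)^{-1/2}.$$
The right side does not depend on $\kappa$ and has mean at most $C/n$. ∎

## Appendix D. Proofs of Section 3.4

**Proof of Theorem 6(a).** Fix $w$ and let $\Sigma=\sum_iw_i$. By Dirichlet's simultaneous approximation theorem, there are $\xi_k\to\infty$ with $e^{i\xi_k\cdot x_j}\to1$ for every $j$. Thus $\widehat\nu_w(\xi_k)\to\Sigma$, while $\widehat\nu_w(0)=\Sigma-1$. So $\sup_\xi|\widehat\nu_w(\xi)|^2\ge1/4$ for every $w$.

Repeat the separation argument of Theorem 3 with the functions $w\mapsto|\widehat\nu_w(\xi)|^2$ and $\ell=0.24$. Some finite intersection of their sublevel sets is compact, because the vectors $(e^{i\xi\cdot x_j})_{j\le n}$ span $\mathbb C^n$. We obtain a stationary Gaussian field with covariance $\sum_j\pi_j\cos(\xi_j\cdot(x-y))$ and $V\ge0.24$. Lemma 12 finishes the proof, since $0.24/(64\pi)>1/1000$. ∎

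**Proof of Theorem 6(b).** Suppose instead that, for some $\delta>0$, $\mathbb Q_t[\widetilde q=\infty]\le1-\alpha-5\delta$ for all $t\ge t_1$. Take an integer $L\ge1/\delta$. Choose $t_1<\dots<t_L$ successively so that
$$\mathbb Q_{t_j}[t_{j+1}\le\widetilde q<\infty]\le\delta.$$
Write $x^{(1)}$ for the first coordinate of $x$. By Kronecker's theorem, there is a real $\kappa$ such that every $\kappa(x_i-x_0)^{(1)}$ is within $\delta/L$ of $-1/L$ modulo one.

Let $U$ be uniform on $[0,1)$, and put $j(x)=1+\lfloor L\operatorname{frac}(\kappa x^{(1)}+U)\rfloor$. Let $G_x$ be the uniform law on $[t_{j(x)},t_{j(x)}+1]$. This field is stationary.

Outside an event of probability at most $1/L+2\delta\le3\delta$, we have $j(x_i)=j(x_0)-1$ for all $i\ge1$. In that case coverage requires $\widetilde q\ge t_{j(x_0)}$, which has probability at most $1-\alpha-4\delta$ given $U$. The total coverage is at most $1-\alpha-\delta$, a contradiction. ∎

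## Appendix E. Proofs of Section 3.5

**Proof of Theorem 7.** By invariance, we may replace the field by $G_{Qx}$, with $Q$ an independent uniform rotation, and condition on $G$. The function $F$ is then deterministic. Letting $\ell\to\infty$ through even integers shows that $\|w\|_2^2\le\lambda$.

Fix $t$, and expand $f(x)=G_x(t-)$ into spherical harmonic components $f_\ell$. The addition formula gives
$$\mathbb E[f(Qx)f(Qy)]=\sum_{\ell\ge0}\|f_\ell\|_2^2\,L_\ell(x\cdot y).$$
Adding the conditional variance of the scores, and writing $\bar f=\int f\,d\mu=F(t-)$,
$$\mathbb E\big(\widehat F(t-)-F(t-)\big)^2\le\lambda\Big(\int f^2d\mu-\bar f^2\Big)+\|w\|_2^2\int f(1-f)\,d\mu\le\lambda\bar f(1-\bar f)\le\frac\lambda4.$$
For $0<\tau<1-\alpha$, take $t=\inf\{t':F(t')\ge1-\alpha-\tau\}$. If $F(\widehat q)<1-\alpha-\tau$, then $\widehat q<t$, and so $\widehat F(t-)-F(t-)\ge\tau$. Thus
$$\mathbb P[F(\widehat q)<1-\alpha-\tau]\le\frac{\lambda}{4\tau^2},$$
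which also holds trivially for larger $\tau$. This proves the first claim.

Since $Qx_0$ is uniform, $S_{x_0}$ has distribution function $F$. As in Theorem 2, miscoverage is at most $\alpha+\tau+\lambda/(4\tau^2)$. Take $\tau=(\lambda/2)^{1/3}$. ∎

**Proof of Theorem 8.** (a) The map $\Psi=(\Phi-\Phi(0))/\Lambda$ is $1$-Lipschitz and sends $B$ into $B$. The image of $\mu$ under $\Psi$ has density at most $M\Lambda^{2d}$. The weights $w$, placed at the sites $\Psi(x_i)$, are $h$-close to this image. Apply Theorems 1 and 5(a) to the isotropic field $y\mapsto P'_{\Lambda y+\Phi(0)}$.

(b) Condition on the field and apply Proposition 11. Changing the law of $g$ multiplies the bound by at most $A$. ∎

**Proof of Theorem 9.** For a pixel $A$, let $\widehat P_A$ be the normalized weighted empirical law of its observations, and let $P_A$ be the average of $P_x$ over $A$. Let $\mathcal E$ be the class of allowed sublevel sets. However the scores were chosen,
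$$\sup_t|\widehat F(t)-F(t)|\le\sum_A\mu(A)D_A,\qquad D_A=\sup_{E\in\mathcal E}|\widehat P_A(E)-P_A(E)|.$$
By Minkowski's inequality, it suffices to bound each $\|D_A\|_2$. Rescale $A$ so that it is inscribed in $B$. Its weights are then $(Ch/r)$-close to its uniform law, so their coefficient satisfies $\lambda\le C_\varepsilon(h/r)^{\theta-\varepsilon}$.

(a) For intervals, $D_A$ is at most twice the supremum in (5) for the fixed score $y$. Apply Theorem 1.

(b) As in Theorem 1, condition on the field and move it by the reference motion. Choose $N(\delta)$ brackets for the average of $P_x$ over $B'$. Whatever the motion, each bracket has $P_A$-measure at most $M_d\delta$. So $D_A$ is at most $M_d\delta$ plus the largest deviation over the $2N(\delta)$ endpoint sets. By Lemma 10 and (6), each such deviation has mean square at most $e\lambda+\|w\|_2^2/4\le3\lambda$. Hence $\|D_A\|_2\le M_d\delta+\sqrt{6N(\delta)\lambda}$. ∎

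## References

- Barber, R. F., Candès, E. J., Ramdas, A., and Tibshirani, R. J. (2023). Conformal prediction beyond exchangeability. *Annals of Statistics* 51.
- Barber, R. F., and Pananjady, A. (2025). Predictive inference for time series: why is split conformal effective despite temporal dependence? arXiv:2510.02471.
- Besag, J., and Clifford, P. (1989). Generalized Monte Carlo significance tests. *Biometrika* 76.
- Bourgain, J. (1986). A Szemerédi type theorem for sets of positive density in $\mathbb R^k$. *Israel Journal of Mathematics* 54.
- Chen, J. Y., Valiant, G., and Valiant, P. (2020). Worst-case analysis for randomly collected data. *NeurIPS*.
- Dobriban, E., and Yu, M. (2023). SymmPI: predictive inference for data with group symmetries. arXiv preprint.
- Du, X., and Zhang, R. (2019). Sharp $L^2$ estimates of the Schrödinger maximal function in higher dimensions. *Annals of Mathematics* 189. arXiv:1805.02775.
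- Dutta, K., Ghosh, A., and Moran, S. (2021). Uniform brackets, containers, and combinatorial Macbeath regions. arXiv:2111.10048.
- Hore, R., and Barber, R. F. (2025). Conformal prediction with local weights: randomization enables robust guarantees. *Journal of the Royal Statistical Society B* 87.
- Iosevich, A., and Rudnev, M. (2007). Distance measures for well-distributed sets. *Discrete & Computational Geometry* 38.
- Jiang, H., and Xie, Y. (2024). Spatial conformal inference through localized quantile regression. arXiv:2412.01098.
- Kassam, S. A., and Poor, H. V. (1985). Robust techniques for signal processing: a survey. *Proceedings of the IEEE* 73.
- Kendall, D. G. (1948). On the number of lattice points inside a random oval. *Quarterly Journal of Mathematics* 19.
- Lei, J., G'Sell, M., Rinaldo, A., Tibshirani, R. J., and Wasserman, L. (2018). Distribution-free predictive inference for regression. *Journal of the American Statistical Association* 113.
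- Mao, H., Martin, R., and Reich, B. J. (2024). Valid model-free spatial prediction. *Journal of the American Statistical Association* 119. arXiv:2006.15640.
- Matérn, B. (1960). *Spatial Variation*. Meddelanden från Statens Skogsforskningsinstitut 49.
- Oliveira, R. I., Orenstein, P., Ramos, T., and Romano, J. V. (2024). Split conformal prediction and non-exchangeable data. *Journal of Machine Learning Research* 25.
- Papadopoulos, H., Proedrou, K., Vovk, V., and Gammerman, A. (2002). Inductive confidence machines for regression. *ECML*.
- Sen, A. B., and Saha, A. (2026). Conformal prediction for spatially dependent data via sequential whitening. arXiv:2610.10168.
- Vovk, V., Gammerman, A., and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.
- Wolff, T. (1999). Decay of circular means of Fourier transforms of measures. *International Mathematics Research Notices* 1999(10).
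- Zhai, P. S., Cheng, M., and Wu, W. B. (2026). Conformal coverage of time series: validity and inference. arXiv:2609.33868.
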